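# Rational cycle integrals of meromorphic modular forms via Hurwitz class numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Schwagenscheidt's theorem that certain linear combinations of the meromorphic modular forms $f_{k,d}$ have rational cycle integrals. Up to rational numbers, the relevant periods of $f_{k,d}$ are the Fourier coefficients of the holomorphic projection of a product of two classical Eisenstein series. The Euclidean algorithm then leads from periods to cycle integrals.

## 1. Introduction

Throughout, $k\ge3$ is odd. For $n>0$, let $\mathcal Q_{-n}$ be the set of positive definite integral binary quadratic forms $Q=[a,b,c]$ of discriminant $-n$, and put
$$f_{k,-n}(z)=\frac{n^{k-1/2}}{\pi}\sum_{Q\in\mathcal Q_{-n}}Q(z,1)^{-k}.$$
The series converges absolutely and locally uniformly away from the roots of the $Q(z,1)$. It is a meromorphic modular form of weight $2k$ for $\mathrm{SL}_2(\mathbb Z)$ that decays exponentially at $i\infty$ [Be].

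Let $f$ be a linear combination of these functions. Let $A$ be an integral binary quadratic form of positive non-square discriminant, with geodesic $S_A$ and stabilizer $\Gamma_A\subset \mathrm{PSL}_2(\mathbb Z)$. The *cycle integral* and the *periods* of $f$ are
$$\mathcal C_A(f)=\int_{\Gamma_A\backslash S_A}f(z)A(z,1)^{k-1}dz,\qquad r_j(f)=\int_0^{i\infty}f(z)z^j\,dz\quad(0\le j\le 2k-2).$$
If there are poles on the path, we take the principal value as in [LS1]: the mean of the two integrals obtained by passing the poles on the left and on the right.

Let $M^!_{3/2-k}$ be the space of weakly holomorphic modular forms $g=\sum a_g(d)q^d$ of weight $3/2-k$ for $\Gamma_0(4)$ with $a_g(d)=0$ unless $d\equiv0,1\pmod 4$.

**Theorem.** *Let $g\in M^!_{3/2-k}$ have rational coefficients $a_g(d)$ for $d<0$, and let $f=\sum_{d<0}a_g(d)f_{k,d}$. Then:*

**(a)** *$r_j(f)\in\mathbb Q$ for $0<j<2k-2$;*

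**(b)** *$\mathcal C_A(f)\in\mathbb Q$ for every $A$ of positive non-square discriminant.*

### Previous work

Alfes-Neumann, Bringmann and Schwagenscheidt [ABS] proved a rationality theorem for combinations of traces of cycle integrals when $k$ is even. Statement (b) was conjectured by Löbrich and Schwagenscheidt [LS1]. It is the main theorem of Schwagenscheidt's paper [S, Theorem 1.2].

The proof in [S] is the simplest one I know of, although I could not search the literature. It follows a method of Bruinier, Ehlen and Yang and uses:

1. the realization of $f_{k,d}$ as a regularized theta lift;
2. identities between cycle integrals of iterated derivatives of Laplace eigenfunctions;
3. an evaluation of cycle integrals of a Siegel theta function by Hecke's indefinite theta series;
4. a Rankin–Cohen bracket identity and Stokes' theorem for regularized integrals;
5. the Li–Schwagenscheidt theorem on mock modular forms with rational coefficients, applied to a lattice depending on $A$.

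### What is new

The proof below uses none of these five ingredients. It needs only the three classical facts in §2, none of which concerns $f_{k,d}$ or cycle integrals. The form $A$ plays no role until the last few lines.

The new observation is that the same elementary integral appears in the periods of $f_{k,d}$ and in the holomorphic projection of derivatives of Zagier's class number series. This also yields (a) and a finite class number formula (7) for periods, neither of which is in [S]. I do not reprove the theta function identities that [S] uses to reach (b), or treat the higher level variant sketched in [S, §5].

Several ideas are borrowed. The reduction to periods is Manin's continued fraction trick [Ma]. Kohnen and Zagier [KZ] studied periods and cycle integrals of the cusp forms $f_{k,D}$ with $D>0$. Periods of the meromorphic forms were studied in [LS2] using locally harmonic Maass forms. Holomorphic projection of products involving mock modular forms appears in [IRR] and [Me].

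## 2. Three classical facts

Write $\tau=u+iv$, $q=e^{2\pi i\tau}$ and $T=1/(4\pi v)$. The behaviour "at every cusp" of a function $F$ of weight $\kappa$ means that of $F|_\kappa M$ as $v\to\infty$, for all $M\in\mathrm{SL}_2(\mathbb Z)$.

**Fact A (Zagier's Eisenstein series; [Z], [HZ, Chapter 2]).** *Let $H(l)\in\mathbb Q$ be the Hurwitz class numbers, so $H(0)=-1/12$ and $H(l)=0$ unless $l\equiv 0,3\pmod 4$. Then*
$$\mathcal H(\tau)=\sum_{l\ge0}H(l)q^l+\frac1{16\pi\sqrt v}\sum_{b\in\mathbb Z}q^{-b^2}\int_1^\infty s^{-3/2}e^{-4\pi b^2vs}\,ds$$
*transforms with weight $3/2$ under $\Gamma_0(4)$. It is harmonic and of polynomial growth. In particular, at every cusp it has the form $\alpha+\beta v^{-1/2}$ plus a function that decays exponentially together with all its derivatives.*

**Fact B (holomorphic projection; [St], cf. [GZ, §IV.5]).** *Let $F=\sum_{n\in\mathbb Z}c_n(v)q^n$ be smooth, of weight $\kappa>2$ for $\Gamma_0(4)$, and $O(1/v)$ at every cusp. Put*
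$$c(n)=\frac{(4\pi n)^{\kappa-1}}{\Gamma(\kappa-1)}\int_0^\infty c_n(v)e^{-4\pi nv}v^{\kappa-2}\,dv. \tag{1}$$
*Then $\sum_{n>0}c(n)q^n$ is a holomorphic cusp form of weight $\kappa$ for $\Gamma_0(4)$.*

Indeed, take the cusp form $G$ with $\langle G,h\rangle=\langle F,h\rangle$ for all cusp forms $h$. Let $h$ be the $n$-th Poincaré series and unfold both sides. This is allowed because the sum of the absolute values of the terms of that series is $O(v^{1-\kappa})$ at every cusp.

Let $S^+_{k+1/2}$ be the space of cusp forms of weight $k+1/2$ for $\Gamma_0(4)$ whose coefficients are supported on $n\equiv0,3\pmod4$.

**Fact C (residue pairing; the easy direction of [Bo, Theorem 3.1]).** *If $g\in M^!_{3/2-k}$ and $G=\sum c(n)q^n\in S^+_{k+1/2}$, then $\sum_{n>0}a_g(-n)c(n)=0$.*

Indeed, by the usual vector-valued description of the plus spaces [EZ, §5], $(gG)|U_4$ is weakly holomorphic of weight $2$ for $\mathrm{SL}_2(\mathbb Z)$. Its constant term, which is the sum above, therefore vanishes.

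## 3. The periods of $f_{k,-n}$

Let $\sigma_s(m)=\sum_{a\mid m}a^s$ for positive integers $m$, and let $\sigma_s(m)=0$ otherwise. Put
$$\Sigma_j(n)=\frac{n^{k-1/2}}{\pi}\sum_{b\in\mathbb Z}\sigma_{k-j-1}\Big(\frac{n+b^2}{4}\Big)\int_{|b|}^\infty\frac{(t-|b|)^j}{(t^2+n)^k}\,dt. \tag{2}$$

**Lemma 1.** *Let $2\le j\le k-1$. Then $r_j(f_{k,-n})=0$ if $j$ is even, and $r_j(f_{k,-n})=2^{2k-j-1}\Sigma_j(n)$ if $j$ is odd.*

*Proof.* We first justify termwise integration. Only finitely many $Q=[a,b,c]\in\mathcal Q_{-n}$ have $b=0$. For the others, $(ay^2+c)^2\ge4acy^2\ge(n+1)y^2$, so
$$|Q(iy,1)|^2=(ay^2+c)^2-ny^2\ge\frac{(ay^2+c)^2}{n+1}.$$
Hence
$$\int_0^\infty\frac{y^j\,dy}{|Q(iy,1)|^k}\ll_{k,n} a^{-(j+1)/2}c^{-(2k-1-j)/2}\le(ac)^{-3/2}.$$
This is summable over $Q$, since $a$ and $c$ determine $b$ up to sign.

Now consider one term $\int_0^{i\infty}z^jQ(z,1)^{-k}dz$. The integrand is $O(|z|^{-2})$ at infinity, and its poles have real part $-b/2a$. Put
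$$J=\int_0^\infty\frac{x^j\,dx}{(ax^2+|b|x+c)^k}.$$
If $b>0$, we rotate the path onto the positive real axis and obtain $J$. If $b<0$, we rotate it onto the negative real axis and obtain $(-1)^{j+1}J$. If $b=0$, the principal value is the mean of these two values.

For even $j$, the terms with $b=0$ therefore vanish, and the terms $[a,\pm b,c]$ cancel. For odd $j$, every form contributes $J$, and the substitution $t=2ax+|b|$ gives
$$J=2^{2k-j-1}a^{k-j-1}\int_{|b|}^\infty\frac{(t-|b|)^j}{(t^2+n)^k}\,dt.$$
For fixed $b$, the coefficient $a$ runs over the positive divisors of $(n+b^2)/4$. Summing proves the lemma. ∎

## 4. The odd periods as Fourier coefficients

**Proposition 2.** *Let $j$ be odd with $3\le j\le k-2$. There are rational numbers $\beta_j(n)$ such that*
$$\sum_{n>0}\left(\beta_j(n)+2^{j-2}\binom{2k-2}{k-1}^{-1}r_j(f_{k,-n})\right)q^n\in S^+_{k+1/2}.$$

*Proof.* **Step 1: differentiate $\mathcal H$.** For $b\ge0$ and $m\ge 1$, put
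$$W_m(b,v)=\sqrt v\int_b^\infty(t-b)^me^{-4\pi t^2v}\,dt.$$
The term of index $b$ in the second sum of Fact A equals $W_1(|b|,v)q^{-b^2}$. For $b=0$, both are $1/(8\pi\sqrt v)$. For $b>0$, substitute $s=t^2/b^2$ and integrate by parts, using the primitive $1-b/t$ of $b/t^2$:
$$\frac1{16\pi\sqrt v}\int_1^\infty s^{-3/2}e^{-4\pi b^2vs}ds=\frac1{8\pi\sqrt v}\int_b^\infty\frac b{t^2}\,e^{-4\pi t^2v}dt=W_1(b,v).$$

The Maass raising operator $\partial_\kappa=\kappa T-\frac1{2\pi i}\frac{\partial}{\partial\tau}$ intertwines the slash actions of weights $\kappa$ and $\kappa+2$. It acts on Fourier terms by
$$\partial_\kappa\big(\phi(v)q^l\big)=\Big((\kappa T-l)\phi(v)+\frac{\phi'(v)}{4\pi}\Big)q^l.$$
In particular,
$$\partial_\kappa(T^sq^l)=\big((\kappa-s)T-l\big)T^sq^l \tag{3}$$
and
$$\partial_{m+1/2}\big(W_m(b,v)q^{-b^2}\big)=q^{-b^2}\sqrt v\int_b^\infty(t-b)^m\big((m+1)T+b^2-t^2\big)e^{-4\pi t^2v}dt.$$
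Integration by parts replaces $(m+1)T(t-b)^m$ in the last integral by $2t(t-b)^{m+1}$. Since $2t(t-b)+b^2-t^2=(t-b)^2$, we get
$$\partial_{m+1/2}\big(W_m(b,v)q^{-b^2}\big)=W_{m+2}(b,v)q^{-b^2}. \tag{4}$$

Let $\mathcal H_j$ be the result of raising $\mathcal H$ exactly $(j-1)/2$ times. It has weight $j+1/2$, and by (3) and (4),
$$\mathcal H_j=\sum_{l\ge0}H(l)\,p_j(l,T)\,q^l+\sum_{b\in\mathbb Z}W_j(|b|,v)\,q^{-b^2}, \tag{5}$$
where $p_j$ is a polynomial of degree $(j-1)/2$ with rational coefficients. Since $j\geq3$, we have raised at least once. So Fact A and (3), with $l=0$, show that $\mathcal H_j=O(1/v)$ at every cusp.

**Step 2: multiply by an Eisenstein series.** The number $w=k-j$ is even and at least $2$. Let
$$E(\tau)=\sum_{m\ge0}e_mq^{4m},\qquad e_m=\sigma_{w-1}(m)\ \ (m>0),\qquad e_0=\begin{cases}-B_w/(2w),&w\ge4,\\ -1/24+T/8,&w=2,\end{cases}$$
where $B_w$ is the Bernoulli number. This is the level one Eisenstein series evaluated at $4\tau$, with its usual non-holomorphic term when $w=2$. It has weight $w$ for $\Gamma_0(4)$ and is bounded at every cusp.

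Thus Fact B applies to $F=E\,\mathcal H_j$ with $\kappa=k+1/2$. By (5), the coefficient of $q^n$ in $F$ for $n>0$ is
$$c_n(v)=\sum_{0\le m\le n/4}e_mH(n-4m)\,p_j(n-4m,T)+\sum_{b\in\mathbb Z}\sigma_{k-j-1}\Big(\frac{n+b^2}4\Big)W_j(|b|,v). \tag{6}$$
It vanishes unless $n\equiv0,3\pmod4$, so the projection of $F$ lies in $S^+_{k+1/2}$.

**Step 3: project.** The first sum in (6) is a polynomial in $T$ with rational coefficients, of degree at most $(j+1)/2<k-1/2$. The transform (1) sends
$$T^s\longmapsto n^s\,\frac{\Gamma(k-\frac12-s)}{\Gamma(k-\frac12)}\in\mathbb Q.$$
So the first sum contributes a rational number, which we call $\beta_j(n)$.

In the second sum everything is non-negative, so we may integrate termwise and over $v$ first. We have
$$\int_0^\infty W_j(|b|,v)e^{-4\pi nv}v^{k-3/2}dv=\frac{\Gamma(k)}{(4\pi)^k}\int_{|b|}^\infty\frac{(t-|b|)^j}{(t^2+n)^k}\,dt,$$
and the integral on the right is the one in (2). The second sum therefore contributes
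$$\frac{\sqrt\pi\,\Gamma(k)}{2\,\Gamma(k-\frac12)}\,\Sigma_j(n)=2^{2k-3}\binom{2k-2}{k-1}^{-1}\Sigma_j(n).$$
Lemma 1 completes the proof. ∎

Now let $g$ and $f$ be as in the Theorem. Applying Fact C to the cusp form of Proposition 2 gives
$$r_j(f)=-2^{2-j}\binom{2k-2}{k-1}\sum_{n>0}a_g(-n)\beta_j(n)\in\mathbb Q\qquad(j\text{ odd},\ 3\le j\le k-2). \tag{7}$$

## 5. Proof of the Theorem

In this section, $\equiv$ denotes equality in the $\mathbb Q$-vector space $\mathbb C/\mathbb Q$. For a homogeneous polynomial $P\in\mathbb Q[X,Y]$ of degree $2k-2$, put
$$\omega_P=f(z)P(z,1)\,dz.$$
The modularity of $f$ gives $M^*\omega_P=\omega_{P\circ M}$ for $M\in\mathrm{SL}_2(\mathbb Z)$.

### Modulo $\mathbb Q$, the poles can be ignored

Let $Q\in\mathcal Q_{-n}$, and let $\rho\in\mathbb Q(\sqrt{-n})$ be the residue of $P(z,1)Q(z,1)^{-k}$ at the root of $Q(z,1)$ in the upper half-plane. The residue at the other root is $\bar\rho$. The function is $O(|z|^{-2})$ at infinity, so $\rho+\bar\rho=0$. Hence $\rho\in i\sqrt n\,\mathbb Q$, and
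$$2\pi i\cdot\frac{n^{k-1/2}}{\pi}\,\rho\in\mathbb Q.$$
Since the $a_g(-n)$ are rational, $2\pi i$ times any residue of $\omega_P$ is rational.

Let each of $\alpha,\beta$ be a cusp or a point of the upper half-plane that is not a pole of $f$. Consider paths from $\alpha$ to $\beta$ that avoid the poles and approach cusps along geodesics. By the residue theorem and the decay of $f$, the class of $\int_\alpha^\beta\omega_P$ in $\mathbb C/\mathbb Q$ does not depend on the path. A principal value is the mean of two such integrals, so it lies in the same class.

### Proof of (a)

Write $r_j=r_j(f)$. By Lemma 1 and (7), $r_j\equiv0$ for $2\le j\le k-1$. The substitution $z\mapsto-1/z$ gives
$$r_{2k-2-j}\equiv(-1)^{j+1}r_j. \tag{8}$$
Hence $r_j\equiv0$ for $2\le j\le2k-4$.

Since $f$ has period $1$, we have $\int_0^1f\,dz\equiv\int_0^{i\infty}f\,dz-\int_1^{i\infty}f\,dz\equiv0$. Substituting $z\mapsto z/(z+1)$ in the first integral, we obtain
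$$0\equiv\int_0^{i\infty}f(z)(z+1)^{2k-2}dz\equiv(r_0+r_{2k-2})+(2k-2)(r_1+r_{2k-3}).$$
By (8), the right side is congruent to $(4k-4)r_1$. So $r_1\equiv r_{2k-3}\equiv0$, which proves (a).

### Proof of (b)

By (a) and (8), only the two extreme coefficients of $P$ matter:
$$\int_0^{i\infty}\omega_P\equiv\big(P(0,1)-P(1,0)\big)\,r_0.$$
For a primitive vector $\xi=(x,y)\in\mathbb Z^2$, let $[\xi]$ be the cusp $x/y$. As $P$ has even degree, $P(\xi)$ depends only on $[\xi]$. Applying the last formula to $P\circ M$ gives
$$\int_{[\xi]}^{[\eta]}\omega_P\equiv\big(P(\xi)-P(\eta)\big)\,r_0 \tag{9}$$
whenever $\eta$ and $\xi$ are the first and second columns of a matrix $M\in\mathrm{SL}_2(\mathbb Z)$. By the Euclidean algorithm, any two cusps are joined by a finite chain of such pairs. Both sides of (9) are additive along chains, so (9) holds for all primitive $\xi$ and $\eta$.

Finally, take $P=A^{k-1}$. Let $\gamma\in\mathrm{SL}_2(\mathbb Z)$ represent the generator of $\Gamma_A$ that matches the orientation of $S_A$. Then $P\circ\gamma=P$, so $\omega_P$ is $\gamma$-invariant. Choose a point $z_0\in S_A$ that is not a pole, and any primitive $\xi$. Then
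$$\mathcal C_A(f)\equiv\int_{z_0}^{\gamma z_0}\omega_P\equiv\int_{z_0}^{[\xi]}\omega_P+\int_{[\xi]}^{[\gamma\xi]}\omega_P+\int_{[\gamma\xi]}^{\gamma z_0}\omega_P.$$
The first and third integrals cancel by invariance. By (9), the second is congruent to $(P(\xi)-P(\gamma\xi))\,r_0=0$. Hence $\mathcal C_A(f)\in\mathbb Q$. ∎

## 6. A check of the constants

This example is not part of the proof. Take $k=5$ and $j=n=3$. The first sum in (6) is
$$\Big(-\frac1{24}+\frac T8\Big)\cdot\frac13\cdot\Big(\frac32T-3\Big)=\frac{T^2}{16}-\frac{7T}{48}+\frac1{24}.$$
The transform (1) sends $T\mapsto6/7$ and $T^2\mapsto36/35$, so $\beta_3(3)=-2/105$. Since $S^+_{11/2}=0$, Proposition 2 gives $r_3(f_{5,-3})=2/3$. In the series of Lemma 1, the terms with $|b|=1,3,5,7$ contribute approximately $0.624$, $0.036$, $0.005$ and $0.001$, in agreement with this value.
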